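\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\osum}{\sideset{}{'}\sum}

\title[Sharp Error Terms for Progressions of Squares]{Arithmetic Progressions
of Squares and Sharp Error Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hulse, Kuan, Lowry-Duda, and Walker counted the primitive arithmetic
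progressions $\{a^2,b^2,c^2\}$ with $b^2\le X$ and $(a/b)^2\le\delta$, with
error $O(X^{3/8+\epsilon})$. We prove that the largest error, as $\delta$
varies, is asymptotic to $2\sqrt2\,\pi^{-2}X^{1/4}$. For fixed $\delta$ the
error is $o(X^{1/4})$, and this is best possible. We deduce an exact formula
for the discrepancy of the rational points on a circle. Under the Riemann
Hypothesis, we also find the mean square exponent of the error for every
$\delta$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine how far primitive three-term arithmetic
progressions of squares deviate from equidistribution. By a \emph{primitive AP}
we mean $\{a^2,b^2,c^2\}$, where $a\le b\le c$ are coprime positive integers and
$a^2+c^2=2b^2$. The trivial AP $\{1,1,1\}$ is included. For $\delta\in[0,1]$,
let $N(X,\delta)$ be the number of primitive APs with $b^2\le X$ and
$(a/b)^2\le\delta$, and write
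\[
 N(X,\delta)=\frac{2}{\pi^2}\arcsin\big(\sqrt{\delta/2}\big)X^{\frac12}
 +E(X,\delta).
\]
Hulse, Kuan, Lowry-Duda, and Walker~\cite[Theorem 7.1]{HKLDW} proved that
$E(X,\delta)\ll X^{3/8+\epsilon}$, using the spectral expansion of a double
Dirichlet series.

The central result here is Theorem~\ref{thm:main}, which extracts from
$E(X,\delta)$ an explicit second term, uniformly in $\delta$. This term comes
from a single AP of small height whose ratio $(a/b)^2$ is close to $\delta$.
Its size can be computed, and this leads to matching upper and lower bounds.

The problem is one of counting visible lattice points in a circular sector of
radius $X^{1/4}$. The general estimate for visible points in convex sets
(see~\cite[\S2]{BMNR}) therefore already gives $E(X,\delta)\ll X^{1/4}\log X$,
and this is the bound with which ours should be compared. More is known for
domains with a smooth curved boundary~\cite{Moroz,Hensley,Zhai}. In particular,
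the case $\delta=1$ is a form of the primitive circle problem. There a saving
of Vinogradov--Korobov type over $X^{1/4}$ is classical, Wu~\cite{Wu} obtained
the exponent $221/1216$ (in our normalization) under the Riemann Hypothesis,
and Nowak~\cite{Nowak05} proved a lower bound in mean with exponent $1/8$. We
claim nothing new for $\delta=1$.

For general $\delta$ the straight sides of the sector matter. When all lattice
points are counted, the effect of a side is governed by the Diophantine type of
its slope. This goes back to Hardy and Littlewood~\cite{HL};
see~\cite{Nowak79,Kuba} for sectors and segments. For visible points, the
closest precedent concerns the Farey fractions of order $n$.
Niederreiter~\cite{Nied} showed that their discrepancy has order $1/n$, and
Dress~\cite{Dress} showed that it equals $1/n$, the length of the largest gap.
We prove an analogue of Dress's theorem on the circle.

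\section*{Outline of Paper and Results}

Section~\ref{sec:connections} translates the problem into one about lattice
points. In Section~\ref{sec:profile} we define the function $G$ which describes
the second term, and find its maximum. Section~\ref{sec:sector} treats the sides
and the arc of the sector, and Section~\ref{sec:second} proves
Theorem~\ref{thm:main}.

Section~\ref{sec:ratios} contains three unconditional consequences. Put
$\cL(x)=(\log x)^{3/5}(\log\log x)^{-1/5}$, and let $\fc$ denote a positive
absolute constant which may change from line to line.

\begin{theorem*}[Theorem~\ref{thm:uniform}]
As $X\to\infty$,
\[
 \sup_{0\le\delta\le1}|E(X,\delta)|
 =\frac{2\sqrt2}{\pi^2}X^{\frac14}+O\big(X^{\frac14}e^{-\fc\cL(X)}\big).
\]
\end{theorem*}

The theorem of~\cite{HKLDW} is stated for fixed $\delta$. Its optimal form is
the following.

\begin{theorem*}[Theorem~\ref{thm:fixed}]
For each $\delta\in[0,1]$ we have $E(X,\delta)=o(X^{1/4})$. Conversely, if
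$g(X)>0$ and $g(X)=o(X^{1/4})$, then $E(X,\delta)/g(X)$ is unbounded above and
below as $X\to\infty$, for a residual set of $\delta$.
\end{theorem*}

We can also locate the extremal arc exactly.

\begin{theorem*}[Theorem~\ref{thm:discrepancy}]
Let $H$ be sufficiently large, and let $u$ be the largest odd integer with
$u^2+1\le2H$. The $M$ rational points of denominator at most $H$ on
$x^2+y^2=2$, or on $x^2+y^2=1$, have discrepancy exactly
\[
 \frac2\pi\arctan\frac1u-\frac1M\sim\frac{\sqrt2}{\pi\sqrt H}.
\]
\end{theorem*}

In Section~\ref{sec:exponents} we study the exponent belonging to an individual
$\delta\in(0,1]$. Let $\alpha(\delta)$ and $\alpha_2(\delta)$ be the infima of
the $\sigma$ for which
\[
 E(R^4,\delta)\ll R^\sigma
 \qquad\text{and}\qquad
 \int_1^\infty|E(R^4,\delta)|^2R^{-2\sigma-1}\,dR<\infty,
\]
respectively. Put
\begin{equation}\label{eq:phi}
 \phi=\phi(\delta)=\tfrac\pi8-\tfrac12\arcsin\sqrt{\delta/2}.
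\end{equation}
If $\tan\phi$ is irrational with irrationality exponent $\nu\in[2,\infty]$, set
$\beta=1-1/(\nu-1)$. If it is rational, set $\beta=0$. Finally, let $\Theta$ be
the supremum of the real parts of the zeros of $\zeta(s)$, and put
$\kappa=(2-\Theta)/(3-2\Theta)$.

\begin{theorem*}[Theorem~\ref{thm:exponents}]
For every $\delta\in(0,1]$,
\[
 \max(\tfrac12,\beta)\le\alpha_2(\delta)\le\max(\Theta,\beta),
 \qquad
 \alpha_2(\delta)\le\alpha(\delta)\le\max(\kappa,\beta).
\]
\end{theorem*}

By the theorems of Khinchin and Roth, $\beta=0$ for almost all $\delta$ and for
all algebraic $\delta$. The bound $\Theta\le7/8$ of the preprint~\cite{OAI}
gives $E(X,\delta)\ll X^{9/40+\epsilon}$ for these $\delta$, and gives
$\alpha(\delta)=\beta$ when $\nu\ge11$. The Riemann Hypothesis, a proof of which
has been announced~\cite{Alpoge}, gives $E(X,\delta)\ll X^{3/16+\epsilon}$ when
$\beta=0$, gives $\alpha(\delta)=\beta$ when $\nu\ge5$, and gives
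$\alpha_2(\delta)=\max(\frac12,\beta)$ for every $\delta\in(0,1]$. None of our
proofs depends on~\cite{OAI} or~\cite{Alpoge}.

One expects that $\alpha(\delta)=\max(\frac12,\beta)$ in all cases. We do not
prove this for $\beta<\frac34$. At $\delta=1$ it is the conjectured exponent in
the primitive circle problem.

Finally, in Section~\ref{sec:further} we replace the exponent $3/8$ by an
exponent at most $1/4$ in the other three counting theorems of~\cite{HKLDW}, and
correct one of their main terms. We make no claim of optimality there.

\section{Connections to Visible Lattice Points}\label{sec:connections}

Throughout, $R=X^{1/4}$, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from
$x$ to $\Z$. A prime on a sum restricts it to odd positive integers. Implied
constants may depend on $\epsilon$, and are uniform in $\delta$ unless $\delta$
is said to be fixed. With $\phi\in[0,\frac\pi8]$ as in~\eqref{eq:phi}, put
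\[
 \phi'=\tfrac\pi4-\phi,\qquad \omega=\phi'-\phi=\arcsin\sqrt{\delta/2}.
\]

\subsection{Parametrization}

Call $u+iv\in\Z[i]$ \emph{visible} if $(u,v)=1$, and let $\Lambda$ be the set of
Gaussian integers of odd norm. In a primitive AP the integers $a,b,c$ are odd,
and $(\frac{c+a}2,\frac{c-a}2,b)$ is a primitive Pythagorean triple, possibly
$(1,0,1)$. Its legs are $u^2-v^2$ and $2uv$ in some order. Hence
\[
 (a,b,c)=\big(|u^2-2uv-v^2|,\ u^2+v^2,\ u^2+2uv-v^2\big)
\]
defines a bijection between primitive APs and visible $z=u+iv\in\Lambda$ with
$0\le\arg z\le\frac\pi4$. If $\theta=\arg z$, then
\begin{equation}\label{eq:polar}
 a=\sqrt2\,|z|^2\,|\sin(2\theta-\tfrac\pi4)|,\qquad b=|z|^2,\qquad
 c=\sqrt2\,|z|^2\cos(2\theta-\tfrac\pi4).
\end{equation}
Thus $N(X,\delta)$ counts the visible $z\in\Lambda$ with $|z|\le R$ and
$\phi\le\arg z\le\phi'$.

The map
\begin{equation}\label{eq:reflection}
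 z\longmapsto(1+i)\bar z
\end{equation}
is a bijection from $\Z[i]$ to $\Z[i]\setminus\Lambda$. It multiplies lengths by
$\sqrt2$ and sends the argument $\theta$ to $\frac\pi4-\theta$. It matches the
visible points of odd norm with the visible points of even norm.

\subsection{Approximation by progressions}

The \emph{angle} of a primitive AP is $\phi_0=\phi((a/b)^2)$. By the above, each
$\phi_0\in[0,\frac\pi8)$ with rational tangent is the angle of exactly one
primitive AP. The visible points of arguments $\phi_0$ and $\frac\pi4-\phi_0$
have norms $b$ and $2b$ in some order. Given $\delta$ and a primitive AP, we
always write
\[
 \ell=\sqrt b,\qquad \tau=\phi-\phi_0 .
\]
We call the AP a \emph{$Q$-approximation} to $\delta$ if $\ell\le2Q$ and
$\ell|\tau|\le2/Q$.

\begin{lemma}\label{lem:dirichlet}
For every $Q\ge1$, every $\delta\in[0,1]$ has a $Q$-approximation.
\end{lemma}

\begin{proof}
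Dirichlet's theorem gives coprime $p,q$ with $1\le q\le Q$ and
$|q\tan\phi-p|<1/Q$. Then $0\le p\le q$, and $\phi_1=\arg(q+ip)$ satisfies
$|\phi-\phi_1|\le1/(qQ)$. Take the AP of angle $\min(\phi_1,\frac\pi4-\phi_1)$.
It has $\ell\le\sqrt2\,q$, and $|\tau|\le|\phi-\phi_1|$ because
$\phi\le\frac\pi8$.
\end{proof}

If $\tan\phi_0=p/q$ in lowest terms, then $\ell\asymp q$ and
$|\tau|\asymp|\tan\phi-p/q|$. For fixed $\delta\in(0,1]$, the definition of
$\beta$ therefore gives
\begin{align}
 \ell|\tau|&\gg\ell^{-1/(1-\sigma)}\quad\text{whenever }\tau\ne0,
 &&\text{if }\beta<\sigma<1,\label{eq:dio1}\\
 0<\ell|\tau|&\le\ell^{-1/(1-\sigma)}\quad\text{for infinitely many APs},
 &&\text{if }0<\sigma<\beta.\label{eq:dio2}
\end{align}

\subsection{M\"obius inversion}

Let $A(r)$ count all $z\in\Lambda$ with $|z|\le r$ and
$\phi\le\arg z\le\phi'$, giving weight $\frac12$ to points on the two bounding
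rays. Put $P(r)=A(r)-\omega r^2/4$. Each point of $\Lambda$ is uniquely an odd
positive multiple of a visible point of $\Lambda$, and a ray contains at most
one visible point. Since $\sum'\mu(d)d^{-2}=8/\pi^2$, we obtain
\begin{equation}\label{eq:mobius}
 E(X,\delta)=\osum_d\mu(d)P(R/d)+O(1).
\end{equation}

Define
\[
 M_0(x)=\osum_{d\le x}\mu(d),\quad M_1(x)=\osum_{d\le x}\frac{\mu(d)}d,\quad
 \eta(x)=\sup_{y\ge x}\Big(\frac{|M_0(y)|}y+|M_1(y)|\Big).
\]
We have $M_0(x)=\sum_{j\ge0}\sum_{d\le x/2^j}\mu(d)$ and $M_1(\infty)=0$. The
standard bounds for the Mertens function (see~\cite{Walfisz}
and~\cite[Ch.~XIV]{Titch}) and partial summation thus give, for large $x$,
\begin{equation}\label{eq:eta}
 \eta(x)\ll e^{-\fc\cL(x)},\qquad \eta(x)\ll x^{\Theta-1+\epsilon}.
\end{equation}

\begin{lemma}\label{lem:crude}
Let $F$ be non-decreasing and right-continuous, with $F(r)=0$ for $r<1$ and
$F(r)\le Kr^2$. If $0\le f\le K$ and $1\le D\le R$, then
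\[
 \osum_{d>D}\mu(d)\big(F(R/d)-fR^2/d^2\big)\ll KR^2\eta(D)/D .
\]
\end{lemma}

\begin{proof}
The terms involving $F$ contribute
\[
 \int_{[1,R/D]}\big(M_0(R/r)-M_0(D)\big)\,dF(r)
 \ll R\eta(D)\int_{[1,R/D]}\frac{dF(r)}r\ll\frac{KR^2\eta(D)}D.
\]
Partial summation gives $\sum'_{d>D}\mu(d)d^{-2}\ll\eta(D)/D$ for the others.
\end{proof}

\section{The Profile Function}\label{sec:profile}

Let $\varrho(n)=\prod_{p\mid n,\,p>2}(1-1/p)$. We define $G$ to be the
continuous odd function given for $t>0$ by
\begin{equation}\label{eq:G}
 G(t)=\frac{4t}{\pi^2}-\frac12\sum_{n\le t}\varrho(n)\Big(1-\frac nt\Big)
 -\frac1{\sqrt2}\osum_{n\le\sqrt2t}\varrho(n)\Big(1-\frac n{\sqrt2\,t}\Big).
\end{equation}
It will arise as a M\"obius sum. Put $B(x)=\{x\}(1-\{x\})$ and
\[
 k(x)=B(x)+B(\sqrt2x)-2B(x/\sqrt2)=B(x)-2\|x/\sqrt2\|^2.
\]
The function $k$ is even and Lipschitz, takes values in $[-\frac12,\frac14]$,
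and equals $|x|-2x^2$ for $|x|\le1/\sqrt2$.

\begin{lemma}\label{lem:series}
For $t\ne0$ and $D\ge1$,
\begin{equation}\label{eq:Gseries}
 G(t)=-\frac1{4t}\osum_{d\le D}\mu(d)k(t/d)+O\big(\eta(D)\log(2+|t|)\big).
\end{equation}
Consequently $G(t)\ll_\sigma|t|^{\sigma-1}$ if $\kappa<\sigma<1$.
\end{lemma}

\begin{proof}
We may assume that $t>0$. For $x>0$ we have
$\sum_{m\le x}(1-m/x)=\frac x2-\frac12+\frac{B(x)}{2x}$, and hence
\[
 \frac12\sum_{m\le x}\Big(1-\frac mx\Big)
 +\frac1{\sqrt2}\osum_{m\le\sqrt2x}\Big(1-\frac m{\sqrt2\,x}\Big)
 =\frac x2-\frac14+\frac{k(x)}{4x}.
\]
Put $x=t/d$, multiply by $\mu(d)/d$, and sum over odd $d$. As $M_1(\infty)=0$,
this gives $G(t)=-\frac1{4t}\sum'_d\mu(d)k(t/d)$. The function $k(x)/x$ is
bounded and has variation $O(\log(2+t))$ on $(0,t]$. Partial summation against
$M_1$ now proves~\eqref{eq:Gseries}.

For $t\ge1$, take $D=t^\kappa$. Since $\kappa(1-\Theta)\ge1-\kappa$, we get
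$G(t)\ll t^{\kappa-1+\epsilon}$ from~\eqref{eq:eta}. For $t<1$ the last claim is
trivial.
\end{proof}

\begin{proposition}\label{prop:max}
Let $G_0=2\sqrt2/\pi^2=0.2865\ldots$. Then $|G(t)|\le G_0$, with equality only
at $t=\pm1/\sqrt2$. Moreover $G>0$ on $(0,3]$, and $|G|<0.285$ on $[3,\infty)$.
\end{proposition}

\begin{proof}
On $[0,1/\sqrt2]$ we have $G(t)=4t/\pi^2$. On each of the next four intervals,
$G(t)=4t/\pi^2-U+V/t$ with the following constants.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 \text{interval}&[\frac1{\sqrt2},1]&[1,2]&[2,\frac3{\sqrt2}]
   &[\frac3{\sqrt2},3]\\ \hline
 U&\frac1{\sqrt2}&\frac12+\frac1{\sqrt2}&1+\frac1{\sqrt2}&1+\frac5{3\sqrt2}\\
 V&\frac12&1&2&3\\
 G(\text{right endpoint})&0.198\ldots&0.103\ldots&0.095\ldots&0.037\ldots
\end{array}
\]
In each column $U<\frac4\pi\sqrt V$, so $G>0$. Since $G$ is convex on each
interval, the last row shows that $G<G_0$ on $(1/\sqrt2,3]$.

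We next show that $|M_1(x)|\le\frac23$ for $x\ge3$. In the identity
$\sum'_{d\le x}\mu(d)\sum'_{n\le x/d}1=1$, the inner sum differs from $x/(2d)$
by at most $\frac12$. Thus $|M_1(x)|\le\frac12+\frac5{2x}$, which suffices for
$x\ge15$. On $[3,15)$, the function $M_1$ decreases from $\frac23$ to
$\frac23-\frac15-\frac17-\frac1{11}-\frac1{13}>0$.

Now let $t\ge3$. In the series for $G(t)$, the terms with $d>2t$ contribute
\[
 -\frac14\osum_{d>2t}\frac{\mu(d)}d\Big(1-\frac{2t}d\Big)
 =\frac t2\int_{2t}^\infty M_1(x)\frac{dx}{x^2},
\]
which is at most $\frac16$ in absolute value. The function $k$ is concave
between consecutive points of $\frac12,\frac1{\sqrt2},1,2$, where its values
are $0$, $-0.292\ldots$, $-0.171\ldots$, $-0.343\ldots$. So $|k|\le0.35$ on
$[\frac12,2]$. There are at most $t+\frac12$ odd $d\le2t$, and at most
$\frac t4+\frac12$ of them have $t/d>2$. Therefore
\[
 |G(t)|\le\frac16+\frac{0.35(t+\frac12)+0.15(\frac t4+\frac12)}{4t}
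 =\frac16+\frac{31}{320}+\frac1{16t}<0.285. \qedhere
\]
\end{proof}

\section{Lattice Points in a Sector}\label{sec:sector}

Let $\psi(x)=\{x\}-\frac12$, and let $\psi_0$ be the function which agrees with
$\psi$ off $\Z$ and vanishes on $\Z$. For $0\le\theta\le\frac\pi4$ and
$r\ge\frac12$, put
\[
 S(r,\theta)=\sum_{1\le m\le r\cos\theta}\psi_0(m\tan\theta),\qquad
 C(r,\theta)=\sum_{1\le m\le r\sin\theta}\psi\big(\sqrt{r^2-m^2}\big).
\]
Let $W(r,\theta)$ count the nonzero $z\in\Z[i]$ with $|z|\le r$ and
$0\le\arg z\le\theta$, with weight $\frac12$ on the bounding rays. We set
$W(r,0)=0$.

\begin{lemma}\label{lem:W}
We have $W(r,\theta)=\frac12\theta r^2-S(r,\theta)-C(r,\theta)+O(1)$.
\end{lemma}

\begin{proof}
Let $\theta>0$, $U=r\cos\theta$, and $V=r\sin\theta$. The column $\Re z=m\le U$
has weight $m\tan\theta-\psi_0(m\tan\theta)$. These columns contribute
\[
 \tfrac12UV-V\psi(U)-S(r,\theta)+O(1).
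\]
We count the remaining points by rows. With $f(y)=\sqrt{r^2-y^2}-U$, they
contribute
\[
 \tfrac12f(0)+\sum_{1\le m\le V}f(m)+V\psi(U)-C(r,\theta)+O(1).
\]
Here $f(V)=0$, and $f'$ is monotone with $|f'|\le1$. By Euler summation the
first two terms equal $\int_0^Vf(y)\,dy+O(1)$. Adding the two contributions
proves the lemma.
\end{proof}

Using~\eqref{eq:reflection} to remove the points of even norm, we find that
\begin{equation}\label{eq:split}
 P(r)=\cS(r)+\cC(r)+O(1)\qquad(r\ge1),
\end{equation}
where
\[
 \cS(r)=S(r,\phi)-S(r,\phi')-S(r/\sqrt2,\phi)+S(r/\sqrt2,\phi')
\]
and $\cC$ is formed from $C$ in the same way.

\subsection{The straight sides}

\begin{proposition}\label{prop:sides}
For any $\delta$, any primitive AP, and $r\ge1$,
\[
 \cS(r)=-\frac{k(r\ell\tau)}{4\ell^2\tau}+O\big(\ell+r\ell|\tau|\big).
\]
The main term is to be read as $0$ when $\tau=0$.
\end{proposition}

\begin{proof}
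Let $z_0=q+ip$ be visible, and suppose that $\theta_0=\arg z_0$ and
$\theta=\theta_0+\tau$ lie in $[0,\frac\pi4]$. We claim that
\begin{equation}\label{eq:oneside}
 S(r,\theta)=-\frac{B(r|z_0|\tau)}{2|z_0|^2\tau}
 +O\big(|z_0|+r|z_0||\tau|\big).
\end{equation}
Put $U=r\cos\theta$ and
$\xi=\tan\theta-p/q=\sin\tau/(\cos\theta\cos\theta_0)$. The function
$x-\psi_0(x)$ is non-decreasing. So if $|m-y|\le q$, then
\[
 \psi_0(m\tan\theta)\ge\psi_0\big(mp/q+y\xi+q|\xi|\big)-2q|\xi|.
\]
Sum this over a block $jq<m\le(j+1)q$, using
$\sum_{m\bmod q}\psi_0(x+mp/q)=\psi_0(qx)$. Then average over
$y\in[jq,(j+1)q]$ and sum over the complete blocks in $(0,U]$. The result is
\[
 S(r,\theta)\ge\frac1q\int_0^U\psi_0\big(qy\xi+q^2|\xi|\big)\,dy
 -O(q+Uq|\xi|).
\]
Translating $y$ by $\pm q$ removes the term $q^2|\xi|$ at a cost of $O(1)$. The
reverse inequality is proved in the same way, with $-q|\xi|$ in place of
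$q|\xi|$. This settles the case $\tau=0$. Otherwise, since
$\int_0^x\psi_0=-B(x)/2$, we obtain
\[
 S(r,\theta)=\frac Uq\,h(Uq\xi)+O(q+Uq|\xi|),\qquad h(x)=-\frac{B(x)}{2x}.
\]
Now $U/q=(1+O(\tau))\,r/|z_0|$ and $Uq\xi=r|z_0|\sin\tau$. Both $h(x)$ and
$xh'(x)$ are bounded, so~\eqref{eq:oneside} follows.

Apply~\eqref{eq:oneside} to $\phi=\phi_0+\tau$ and to
$\phi'=(\frac\pi4-\phi_0)-\tau$. The two values of $|z_0|$ are $\ell$ and
$\sqrt2\,\ell$, and the main term is odd in $\tau$. With $x=r\ell\tau$, this
gives
\[
 S(r,\phi)-S(r,\phi')=-\frac{2B(x)+B(\sqrt2x)}{4\ell^2\tau}
 +O\big(\ell+r\ell|\tau|\big).
\]
Subtract the same formula at $r/\sqrt2$ to finish the proof.
\end{proof}

\subsection{The circular arc}

We use three known results.

Vaaler's theorem~\cite[Theorem A.6]{GK} gives, for each integer $J\ge1$,
coefficients $a_h\ll1/|h|$ and $b_h\ll1/J$ such that
\[
 \Big|\psi(x)-\sum_{0<|h|\le J}a_he(hx)\Big|\le\sum_{|h|\le J}b_he(hx).
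\]
Van der Corput's transformation~\cite[Lemma 3.6]{GK} applies to
$f(y)=h\sqrt{r^2-y^2}$ on $[0,r\sin\theta]$, where $-f''\asymp h/r$,
$f'''\ll h/r^2$, and $f''''\ll h/r^3$. For $h\ge1$ it gives
\begin{multline*}
 \sum_{1\le m\le r\sin\theta}e\big(h\sqrt{r^2-m^2}\big)\\
 =hr^{\frac12}\sum_{0\le j\le h\tan\theta}
 \frac{e\big(r\sqrt{h^2+j^2}-\frac18\big)}{(h^2+j^2)^{3/4}}
 +O\big((r/h)^{\frac12}+\log(h+2)\big).
\end{multline*}
Finally, Robert and Sargos~\cite[Theorem 2]{RS} proved that the number of
integers $n_1,\dots,n_4\in(K/2,K]$ with
$|\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_3}-\sqrt{n_4}|\le\Delta$ is
$O(K^{2+\epsilon}+\Delta K^{7/2+\epsilon})$.

\begin{proposition}\label{prop:arc}
For $r,\rho\ge1$ and $1\le Q\le R^{1/4}$,
\[
 \cC(r)\ll r^{\frac23},\qquad
 \int_\rho^{2\rho}|\cC(r)|^2\,dr\ll\rho^{2+\epsilon},\qquad
 \sum_{d\le R/Q^2}|\cC(R/d)|\ll\frac{R^{1+\epsilon}}Q.
\]
\end{proposition}

\begin{proof}
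The first two results above show that
\begin{equation}\label{eq:voronoi}
 C(r,\theta)\ll\frac rJ+r^{\frac12}+\log^2(2J)+r^{\frac12}\sum_F|F(r)|.
\end{equation}
The last sum is over $O(\log2J)$ functions of the form
\[
 F(r)=\sum_{K/2<n\le K}\gamma_nn^{-\frac34}e(r\sqrt n),
\]
with $O(1)$ of them for each power of two $K\le4J^2$. The $\gamma_n$ do not
depend on $r$, and $\gamma_n\ll r_2(n)$, the number of representations of $n$ as
a sum of two squares.

The trivial bound $F\ll K^{1/4}$ and the choice $J=\lceil r^{1/3}\rceil$ give
the first estimate. For the second, take $J=\lceil\rho^{1/2}\rceil$. The
frequencies of $F$ are $\gg K^{-1/2}$ apart, so
$\int_0^{2\rho}|F|^2\ll(\rho+K^{1/2})K^{-1/2+\epsilon}\ll\rho$, which is enough.

For the third, take $J=\lceil Q\rceil$, and let $r_d$ denote either $R/d$ or
$R/(\sqrt2d)$. The first three terms of~\eqref{eq:voronoi} contribute
$O(R^{1+\epsilon}/Q)$. For the last term, restrict to $D\le d<2D$, where
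$1\le D\le R/Q^2$, and put $\rho=R/D$. Then $K\ll Q^2\le\rho$. Majorizing by a
Fej\'er kernel and applying the Robert--Sargos bound with
$\Delta=1/\rho\ll1/K$, we get
\[
 \int_0^{2\rho}|F|^4\ll\rho K^{-\frac12+\epsilon},\qquad
 \int_0^{2\rho}|F'|^4\ll\rho K^{\frac32+\epsilon}.
\]
The points $r_d\asymp\rho$ are $\gg\rho/D$ apart. Comparing $|F(r_d)|^4$ with
its mean over a neighboring interval, and using H\"older's inequality, gives
\[
 \sum_d|F(r_d)|^4\ll\frac D\rho\int_0^{2\rho}|F|^4+\int_0^{2\rho}|F|^3|F'|
 \ll K^\epsilon(D+\rho).
\]
Therefore
\[
 \rho^{\frac12}\sum_d|F(r_d)|
 \ll R^\epsilon\rho^{\frac12}D^{\frac34}(D+\rho)^{\frac14}
 \ll R^\epsilon\big((RD)^{\frac12}+R^{\frac34}\big)\ll\frac{R^{1+\epsilon}}Q.
\]
It remains to sum over $F$ and over dyadic $D$.
\end{proof}

\section{The Second Term}\label{sec:second}

\begin{theorem}\label{thm:main}
Let $R=X^{1/4}$ be large and let $\delta\in[0,1]$. Given a $Q$-approximation to
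$\delta$, write
\[
 E(X,\delta)=\frac R\ell\,G(R\ell\tau)+\mathcal R.
\]
The following bounds are uniform in $\delta$ and in the approximation.
\begin{enumerate}
\item If $Q=e^{\fc_0\cL(R)}$, where $\fc_0>0$ is a suitable absolute constant,
then $\mathcal R\ll RQ^{-1/2}$.
\item If $\Theta<1$ and $Q=R^{1-\kappa}$, then
$\mathcal R\ll R^{\kappa+\epsilon}$.
\end{enumerate}
\end{theorem}

Part (2) needs a better treatment of large $d$ in~\eqref{eq:mobius} than
Lemma~\ref{lem:crude} provides. We use the method of Montgomery and
Vaughan~\cite{MV}, which Moroz~\cite{Moroz} applied to visible points. To make
it uniform in $\delta$, we first expand in Hecke characters.

\subsection{A mean value of Hecke $L$-functions}

Define $\lambda((z))=(z/|z|)^4$ on the nonzero ideals of $\Z[i]$. The function
$\pi^{-s}\Gamma(s+2|m|)L(s,\lambda^m)$ is invariant under $s\mapsto1-s$ and is
entire for $m\ne0$, while $L(s,\lambda^0)$ has residue $\pi/4$ at $s=1$
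(see~\cite[\S3.8]{IK}).

\begin{lemma}\label{lem:hecke}
For $K,T\ge1$,
\[
 \sum_{|m|\le K}\int_{-T}^T|L(\tfrac12+it,\lambda^m)|^2\,dt\ll(KT)^{1+\epsilon}.
\]
\end{lemma}

\begin{proof}
Put $Y=(K+T)^{1+\epsilon}$. In the approximate functional
equation~\cite[Theorem 5.3]{IK}, truncate at norm $Y$ and write the weight as a
Mellin integral on the line with real part $\epsilon$. This gives
\[
 |L(\tfrac12+it,\lambda^m)|^2\ll1+Y^{2\epsilon}\int_{-\infty}^\infty
 \Big|\sum_{N\mathfrak a\le Y}
 \frac{\lambda^m(\mathfrak a)}{(N\mathfrak a)^{\frac12+\epsilon+it+iy}}
 \Big|^2e^{-|y|}\,dy.
\]
If $T\ge K$, the mean value theorem for Dirichlet polynomials bounds the
$t$-integral of the inner square by $O(Y^{1+\epsilon})$ for each $m$.

If $K>T$, fix $t$ and group the ideals according to the visible point $z_0$,
with $0\le\arg z_0<\frac\pi2$, of which a generator is an integer multiple. The
coefficient of $e^{4im\arg z_0}$ is independent of $m$ and is
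$O(|z_0|^{-1}\log Y)$. The angles $4\arg z_0$ are $\gg1/Y$ apart modulo $2\pi$.
The large sieve then bounds the $m$-sum of the inner square by
$O(Y\log^3Y)$.
\end{proof}

\subsection{Large divisors}

\begin{proposition}\label{prop:tail}
If $\Theta<1$ and $1\le D\le R$, then
\[
 \osum_{d>D}\mu(d)P(R/d)\ll R^{1+\epsilon}D^{\Theta-1}.
\]
\end{proposition}

\begin{proof}
The function $A(r)$ is the sum of $\chi(\arg z)$ over ideals $(z)$ of odd norm
at most $r^2$, where
\[
 \chi(\theta)=\tfrac{2\omega}\pi+\psi_0\big(\tfrac2\pi(\theta-\phi')\big)
 -\psi_0\big(\tfrac2\pi(\theta-\phi)\big).
\]
Distinct arguments of Gaussian integers with $0<|z|\le R$ are at least $R^{-2}$
apart. If $\phi$ or $\phi'$ is not such an argument, move it by at most $R^{-2}$
within its gap, so that it is at least $\frac12R^{-2}$ from all of them. Then
truncate the two Fourier series at frequency $R^4$. The truncation error for
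$\psi_0(x)$ is zero if $x\in\Z$, and is $O(R^{-4}\|x\|^{-1})$ otherwise. Thus
\[
 \chi(\arg z)=\sum_{|m|\le R^4}c_m\lambda^m((z))+O(R^{-2})\qquad(0<|z|\le R),
\]
with $c_m\ll1/(1+|m|)$ and $c_0=2\omega/\pi+O(R^{-2})$. The sum to be estimated
is therefore $\sum_mc_mT_m+O(1)$, where
\[
 T_m=\osum_{d>D}\mu(d)\bigg(
 \sum_{\substack{N\mathfrak a\le R^2/d^2\\ N\mathfrak a\text{ odd}}}
 \lambda^m(\mathfrak a)-\mathbf 1_{m=0}\frac{\pi R^2}{8d^2}\bigg).
\]

Let $f_D(w)=\sum'_{d>D}\mu(d)d^{-w}$. Littlewood's
argument~\cite[\S14.2]{Titch} gives
\begin{equation}\label{eq:littlewood}
 1/\zeta(s)\ll(1+|\Im s|)^\epsilon\qquad(\Re s\ge\Theta+\epsilon).
\end{equation}
Apply Perron's formula to $\sum'_{d\le D}\mu(d)d^{-w}$, and shift the contour
until the argument of $\zeta$ has real part $\Theta+\epsilon$. As in~\cite{MV},
this gives
\[
 f_D(w)\ll D^{\Theta-\Re w+\epsilon}(1+|\Im w|)^\epsilon
 \qquad(1\le\Re w\le4).
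\]
Next apply Perron's formula to $(1-(-1)^m2^{-s})L(s,\lambda^m)f_D(2s)$ at the
point $\lfloor R^2\rfloor+\frac12$, on the line $\Re s=2$ and with height
$R^{10}$. Shift to $\Re s=\frac12$. The truncation error is $O(1)$, and by the
convexity bound so are the horizontal integrals. When $m=0$, the residue at
$s=1$ cancels the subtracted term in $T_m$ up to $O(1)$. Hence
\[
 T_m\ll1+R^{1+\epsilon}D^{\Theta-1}\int_{-R^{10}}^{R^{10}}
 \frac{|L(\frac12+it,\lambda^m)|}{1+|t|}\,dt.
\]
Sum against $|c_m|$. By Cauchy's inequality and Lemma~\ref{lem:hecke}, each of
the $O(\log^2R)$ dyadic ranges of $m$ and $t$ contributes
$O(R^{1+\epsilon}D^{\Theta-1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In both parts $Q\le R^{1/4}$. Split~\eqref{eq:mobius} at $D=R/Q^2\ge R^{1/2}$,
and use~\eqref{eq:split} for $d\le D$. Proposition~\ref{prop:sides} and
Lemma~\ref{lem:series} give
\[
 \osum_{d\le D}\mu(d)\cS(R/d)=\frac R\ell\,G(R\ell\tau)
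 +O\big(\ell D+R\ell|\tau|\log R+R\eta(D)\log R\big).
\]
Since $\ell\le2Q$ and $\ell|\tau|\le2/Q$, it follows that
\[
 \mathcal R\ll\Big(\frac1Q+\eta(D)\Big)R\log R+\sum_{d\le D}|\cC(R/d)|
 +\Big|\osum_{d>D}\mu(d)P(R/d)\Big|.
\]

For part (1), use~\eqref{eq:eta} to choose $\fc_0$ so that
$\eta(R^{1/2})\ll Q^{-3}$. The middle term is $O(RQ^{-2/3})$ by the first bound
of Proposition~\ref{prop:arc}. The last term is $O(RQ^2\eta(D))=O(R/Q)$ by
Lemma~\ref{lem:crude}.

For part (2), we have $D=R^{1/(3-2\Theta)}$, so that $D^{\Theta-1}=1/Q$. All
three terms are $O(R^{1+\epsilon}/Q)$, by~\eqref{eq:eta}, the third bound of
Proposition~\ref{prop:arc}, and Proposition~\ref{prop:tail}. \qed

\section{Application to APs with Constrained Ratios}\label{sec:ratios}

This section uses only part (1) of Theorem~\ref{thm:main}, and $Q$ is as
defined there.

\subsection{The largest error}

We prove a local statement. The case $I=[0,1]$, in which $b_I=1$, is the one
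quoted in the outline.

\begin{theorem}\label{thm:uniform}
Let $I\subset[0,1]$ be a closed interval of positive length, and let $b_I$ be
the least value of $b$ among primitive APs with $(a/b)^2\in I$. Then
\[
 \sup_{\delta\in I}|E(X,\delta)|=\frac{2\sqrt2}{\pi^2\sqrt{b_I}}X^{\frac14}
 +O_I\big(X^{\frac14}e^{-\fc\cL(X)}\big).
\]
\end{theorem}

\begin{proof}
There are finitely many APs with $b<b_I$, and their ratios lie at a positive
distance from $I$. Since $|\tau|\le2/Q\to0$, every $Q$-approximation to a point
of $I$ has $b\ge b_I$ when $X$ is large. Lemma~\ref{lem:dirichlet},
Theorem~\ref{thm:main}, and Proposition~\ref{prop:max} give the upper bound.

For the lower bound, take an AP with $b=b_I$ and ratio in $I$. For large $X$
there is a $\delta\in I$ with $R\ell|\tau|=1/\sqrt2$. The AP is a
$Q$-approximation to this $\delta$, and $|G(R\ell\tau)|=G_0$.
\end{proof}

\subsection{Fixed ratios}

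\begin{theorem}\label{thm:fixed}
For fixed $\delta\in[0,1]$ we have $E(X,\delta)=o(X^{1/4})$. If $g(X)>0$ and
$g(X)=o(X^{1/4})$, then
\[
 \limsup_{X\to\infty}\frac{E(X,\delta)}{g(X)}=+\infty,\qquad
 \liminf_{X\to\infty}\frac{E(X,\delta)}{g(X)}=-\infty
\]
for all $\delta$ in a residual subset of $[0,1]$.
\end{theorem}

\begin{proof}
If $\tan\phi$ is rational, apply Theorem~\ref{thm:main} to the AP with $\tau=0$.
Otherwise the $Q$-approximations have $0<|\tau|\le2/Q$, which forces
$\ell\to\infty$. As $G$ is bounded, the first claim follows.

Let $\mathcal U_n^\pm$ be the interior of the set of $\delta$ for which
$\pm E(X,\delta)>ng(X)$ for some $X>n$. Fix a nontrivial primitive AP. On the
open interval of $\delta$ defined by $\frac12<\pm R\ell\tau<\frac1{\sqrt2}$,
Theorem~\ref{thm:main} gives $\pm E(X,\delta)\ge R/(\pi^2\ell)$ for large $X$.
So for large $X$ this interval lies in $\mathcal U_n^\pm$. These intervals
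accumulate at $(a/b)^2$, and such ratios are dense. Hence each $\mathcal U_n^\pm$
is open and dense, and their intersection is the required set.
\end{proof}

\subsection{Rational points on the circle}

Let $\mathcal P_H$ be the set of rational points on $x^2+y^2=2$ with denominator
at most $H$, and let $M=\#\mathcal P_H$. Its discrepancy is
\[
 \Delta_H=\sup_{\mathcal J}
 \Big|\frac{\#(\mathcal P_H\cap\mathcal J)}M-\frac{|\mathcal J|}{2\pi}\Big|,
\]
where $\mathcal J$ runs over all arcs and $|\mathcal J|$ is the angle subtended.
The similarity $(x,y)\mapsto(x-y,x+y)$ from the unit circle preserves
denominators, so $M$ and $\Delta_H$ are the same for $x^2+y^2=1$.

\begin{theorem}\label{thm:discrepancy}
Let $u$ be the largest odd integer with $u^2+1\le2H$. For all sufficiently large
$H$,
\[
 \Delta_H=\frac2\pi\arctan\frac1u-\frac1M.
\]
\end{theorem}

\begin{proof}
Put $X=H^2$, so that $R^2=H$ and $M=8N(X,1)-4\sim4R^2/\pi$. An AP of angle
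$\phi_0$ gives the point $(c/b,a/b)$, at angular distance $2\phi_0$ from
$(1,1)$. For $0<\phi\le\frac\pi8$, the number of APs with $b\le H$ and
$0<\phi_0<\phi$ is $n(\phi)=N(X,1)-N(X,\delta)-1$. Set
\[
 F(\phi)=M\phi/\pi-\tfrac12-n(\phi).
\]
Consider $M$ times normalized arc length, minus counting measure on
$\mathcal P_H$. This measure is invariant under the eight symmetries of the
square. Its distribution function, started from $(1,1)$ with half of the atom
there, is $F$. As $F(\frac\pi8)=0$, the distribution function on the rest of the
circle is obtained, away from its jumps, by odd reflections. Hence
$M\Delta_H=2\sup|F|$.

We have
\[
 F(\phi)=E(X,\delta)+O(1+|E(X,1)|)=E(X,\delta)+o(R)
\]
uniformly. A $Q$-approximation is either the trivial AP, for which $\ell=1$ and
$\tau=\phi$, or has $\ell\ge\sqrt5$. By Theorem~\ref{thm:main} and
Proposition~\ref{prop:max}, there is a constant $G_1<G_0$ such that, for large
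$H$, we have $|F|\le G_1R$ unless $0.6\le R\phi\le0.9$. In that range $F$ is
positive, with supremum $(G_0+o(1))R$. So $\sup|F|$ is the supremum of $F$ on
$(0,0.9/R]$.

Let $z$ be the visible point whose argument is the angle of an AP with $b\le H$,
and suppose that this angle lies in $(0,0.9/R]$. If $z$ has odd norm, then
$|z|\le R$ and $0<\Im z\le0.9$, which is impossible. So both coordinates are
odd, $|z|\le\sqrt2R$, and $\Im z=1$. The jumps of $F$ in this range are
therefore at the angles $\arctan(1/v)$ with $v=u,u-2,\dots$.

The derivative of $\arctan(1/v)$ is $-\sin^2(\arctan(1/v))$. So each jump is
followed, within $2(0.9/R)^2$, by another jump or by the end of the range. Over
such a distance $F$ increases by at most $6.48/\pi^2+o(1)<1$, while it drops by
$1$ at each jump. The supremum is thus attained at the first jump, where
$F=\frac M\pi\arctan\frac1u-\frac12$.
\end{proof}

\section{The Exponent of a Fixed Ratio}\label{sec:exponents}

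In this section $\delta\in(0,1]$ is fixed.

\begin{theorem}\label{thm:exponents}
We have
\[
 \max(\tfrac12,\beta)\le\alpha_2(\delta)\le\max(\Theta,\beta),
 \qquad
 \alpha_2(\delta)\le\alpha(\delta)\le\max(\kappa,\beta).
\]
\end{theorem}

Let $A^*(r)=\sum'_d\mu(d)A(r/d)=N(r^4,\delta)+O(1)$, and put
$P^*(r)=A^*(r)-2\omega r^2/\pi^2$. For $\Re s>2$, the Dirichlet series
$Z(s)=\int r^{-s}\,dA(r)$ and $Z^*(s)=\int r^{-s}\,dA^*(r)$ satisfy
\begin{equation}\label{eq:ZZ}
 Z(s)=(1-2^{-s})\zeta(s)Z^*(s).
\end{equation}

\begin{lemma}\label{lem:mellin}
Suppose that $0<\sigma_0<1$ and
$\int_1^\infty|P(r)|^2r^{-2\sigma_0-1}\,dr<\infty$. Then $Z$ is holomorphic in
$\Re s>\sigma_0$ except for a simple pole at $s=2$. Away from this pole it is
$O(|s|)$ in $\Re s\ge\sigma_0+\epsilon$. Uniformly for $\sigma>\sigma_0$ and
$T\ge1$,
\[
 \int_{T\le|t|\le2T}|Z(\sigma+it)|^2\,dt
 \ll T^{\frac32}+T^{2-(\sigma-\sigma_0)/4}.
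\]
The same statement holds for $P^*$ and $Z^*$.
\end{lemma}

\begin{proof}
For $Y\ge1$, partial summation gives
\[
 Z(s)=\int_{[1,Y]}r^{-s}\,dA(r)+\frac{\omega Y^{2-s}}{2(s-2)}-P(Y)Y^{-s}
 +s\int_Y^\infty P(r)r^{-s-1}\,dr.
\]
The first two claims follow from Cauchy's inequality with $Y=1$. For $|t|\ge1$
the first three terms are $O(Y^2)$. By Plancherel's theorem, the last integral
has $L^2$ norm $O(Y^{\sigma_0-\sigma})$ as a function of $t$. Take $Y=T^{1/8}$.
The proof for $Z^*$ is the same.
\end{proof}

\subsection{Upper bounds}

Clearly $\alpha_2(\delta)\le\alpha(\delta)\le1$. Suppose that
$\max(\kappa,\beta)<\sigma<1$. By~\eqref{eq:dio1},
\begin{equation}\label{eq:diobound}
 \frac r\ell\,(r\ell|\tau|)^{\sigma-1}\ll r^\sigma\qquad(\tau\ne0).
\end{equation}
Since $G(0)=0$ and $G(t)\ll|t|^{\sigma-1}$, Theorem~\ref{thm:main}(2) gives
$E(X,\delta)\ll R^\sigma$. Thus $\alpha(\delta)\le\max(\kappa,\beta)$.

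Now suppose that $\max(\Theta,\beta)<\sigma_0<\sigma_1<1$. The
bound~\eqref{eq:diobound} needs only $\beta<\sigma<1$, so it holds for
$\sigma_0$. Apply Proposition~\ref{prop:sides} with an $r^{1/2}$-approximation.
As $k(x)/x\ll|x|^{\sigma_0-1}$, we get $\cS(r)\ll r^{\sigma_0}$. By
Proposition~\ref{prop:arc}, the hypothesis of Lemma~\ref{lem:mellin} then holds
for $P$ with any exponent in $(\sigma_0,1)$. That lemma, \eqref{eq:littlewood},
and~\eqref{eq:ZZ} show that
\[
 \int_1^\infty P^*(r)r^{-s-1}\,dr=\frac{Z^*(s)}s-\frac{2\omega}{\pi^2(s-2)}
\]
continues holomorphically to $\Re s\ge\sigma_1$, with uniformly bounded $L^2$
norms on vertical lines. By the Paley--Wiener theorem,
$\int_1^\infty|P^*|^2r^{-2\sigma_1-1}\,dr$ is finite. Thus
$\alpha_2(\delta)\le\max(\Theta,\beta)$.

\subsection{The lower bound from the sides}

Fix a smooth function $w\ge0$, supported in $[1,2]$ and not identically zero,
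and let $\widetilde w$ be its Mellin transform. Suppose that $\beta>\frac12$ and
$\alpha_2(\delta)<\beta$. Choose
$\max(\frac12,\alpha_2(\delta))<\sigma<\sigma'<\beta$.

By Lemma~\ref{lem:mellin} for $Z^*$ and~\eqref{eq:ZZ}, the function $Z$ has
polynomial growth in $\Re s\ge\sigma$, with at most simple poles at $1$ and $2$.
Shifting the contour in
$\frac1{2\pi i}\int_{(3)}Z(s)\widetilde w(s)\rho^s\,ds/s$ gives
\begin{equation}\label{eq:smoothP}
 \int_0^\infty P(r)w(r/\rho)\frac{dr}r=\gamma\rho+O(\rho^\sigma)
\end{equation}
for some constant $\gamma$. Proposition~\ref{prop:sides} with an
$r^{1/2}$-approximation gives $\cS(r)\ll r/\ell+r^{1/2}$, and $\ell\to\infty$
because $\tan\phi$ is irrational. So $P(r)=o(r)$, and $\gamma=0$.

Take the APs provided by~\eqref{eq:dio2} for $\sigma'$, and put
$\rho=1/(8\ell|\tau|)$. Then $\rho\to\infty$ and
$\ell\ll\rho^{1-\sigma'}\le\rho^{1/2}$. For $\rho\le r\le2\rho$, the number
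$x=r\ell|\tau|$ lies in $[\frac18,\frac14]$, where $k(x)\ge x/2$. The main term
in Proposition~\ref{prop:sides} therefore has constant sign and size
$\gg\rho/\ell\gg\rho^{\sigma'}$, while the error is $O(\rho^{1/2})$. By
Proposition~\ref{prop:arc}, $\cC$ contributes $O(\rho^{1/2+\epsilon})$
to~\eqref{eq:smoothP}. The left side of~\eqref{eq:smoothP} thus has size
$\gg\rho^{\sigma'}$, a contradiction. Hence $\alpha_2(\delta)\ge\beta$ when
$\beta>\frac12$.

\subsection{The lower bound from the arc}

It remains to prove that $\alpha_2(\delta)\ge\frac12$. Fix a Gaussian integer
with argument in $(\phi,\phi')$, let $\xi$ be its absolute value, and put
\[
 I(\rho)=\int w(r/\rho)e(\xi r)\,dA(r).
\]

We first show that $|I(\rho)|\gg\rho^{3/2}$ for large $\rho$. Replace the
indicator function of $[\phi,\phi']$ by a smoothing $\chi_\rho$ at angular scale
$\rho^{-3/4}$. This changes $I(\rho)$ by $O(\rho^{5/4})$. Poisson summation over
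$\Lambda=1+(1+i)\Z[i]$ turns the smoothed sum into
\[
 \frac12\sum_{n\in\Z^2\cup(\frac12+\Z)^2}e(n_1)\int_{\mathbb R^2}
 \chi_\rho(\arg z)\,w(|z|/\rho)\,e(\xi|z|-n\cdot z)\,dz.
\]
If $|n|\ne\xi$, the gradient of the phase has size $\gg1+|n|$, and the amplitude
varies on the scale $\rho^{1/4}$. Repeated integration by parts shows that these
terms total $O(1)$.

If $|n|=\xi$, then $n\in\Z^2$ because $\xi^2\in\Z$, and so $e(n_1)=1$. Let
$w_1(y)=\int rw(r)e(ry)\,dr$, which is a Schwartz function. In polar coordinates
the integral is
\[
 \rho^2\int_{-\pi}^{\pi}\chi_\rho(\arg n+\theta)\,
 w_1\big(\rho\xi(1-\cos\theta)\big)\,d\theta.
\]
Substitute $\theta=y\rho^{-1/2}$. By dominated convergence, this is
$(\chi_n\gamma_1+o(1))\rho^{3/2}$. Here $\chi_n$ is $1$, $\frac12$, or $0$
according as $\arg n$ is inside, at an end of, or outside $[\phi,\phi']$, and
\[
 \gamma_1=\int_{-\infty}^\infty w_1(\xi y^2/2)\,dy
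 =e(\tfrac18)\,\xi^{-\frac12}\int w(r)r^{\frac12}\,dr\ne0.
\]
At least one $\chi_n$ equals $1$, so $|I(\rho)|\gg\rho^{3/2}$.

Suppose now that $\alpha_2(\delta)<\frac12$. Combine Lemma~\ref{lem:mellin} for
$Z^*$ with~\eqref{eq:ZZ} and the bound
$\int_{-T}^T|\zeta(\frac12+it)|^2\,dt\ll T\log T$. By Cauchy's inequality there
is an $\epsilon_0>0$ such that
\[
 \int_{-T}^T|Z(\tfrac12+it)|\,dt\ll T^{\frac32-\epsilon_0}.
\]
We have $I(\rho)=\frac1{2\pi i}\int_{(3)}Z(s)\Phi(s)\,ds$, where
$\Phi(s)=\int w(r/\rho)e(\xi r)r^{s-1}\,dr$. Shift to $\Re s=\frac12$.
Integration by parts shows that the residues at $1$ and $2$ are $O(1)$. It also
shows that $\Phi(\frac12+it)$ is $O(1)$ for $|t|\le\rho$, and is $O(|t|^{-10})$
for $|t|\ge20\xi\rho$. In the intermediate range, the second derivative test
gives $\Phi(\frac12+it)\ll1$. Hence $I(\rho)\ll\rho^{3/2-\epsilon_0}$. This
contradiction completes the proof of Theorem~\ref{thm:exponents}. \qed

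\section{Further Applications}\label{sec:further}

The regions arising in Theorems 8.1, 8.3, and 8.4 of~\cite{HKLDW} have no side
of variable slope, and the classical approach to visible points is enough. The
main task is to control their long cusps. Put
\[
 \mathcal E(X)=X^{\frac14}\min\Big(e^{-\fc\cL(X)},\
 X^{-\frac{1-\Theta}{28-12\Theta}+\epsilon}\Big).
\]
This is at most $X^{17/70+\epsilon}$ if $\Theta\le\frac78$, and at most
$X^{5/22+\epsilon}$ if $\Theta=\frac12$.

\begin{theorem}\label{thm:further}
Let $16\le Y\le X$, and put $\vartheta_0=\arcsin\sqrt{Y/(2X)}$.
\begin{enumerate}
\item The primitive APs with $c^2\le X$ number
\[
 \frac{\sqrt2}{\pi^2}\log(1+\sqrt2)X^{\frac12}+O(\mathcal E(X)).
\]
\item The primitive APs with $a^2\le Y$ and $b^2\le X$ number
\[
 \frac{2\vartheta_0}{\pi^2}X^{\frac12}
 +\frac{\sqrt2}{\pi^2}Y^{\frac12}\log\frac{\sqrt2-1}{\tan(\vartheta_0/2)}
 +O\big(\mathcal E(Y)\log(2X/Y)\big).
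\]
\item The primitive APs with $ab\le X$ number
\[
 \frac{2\sqrt2}{\pi^2}\,{}_2F_1(\tfrac14,\tfrac12;\tfrac54;\tfrac12)X^{\frac12}
 +O(\mathcal E(X)).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The main term in (2) differs from that of~\cite[Theorem 8.3]{HKLDW} by
$O(Y^{3/2}/X)$, and this difference cannot be neglected when $X$ is close to
$Y$. At $X=Y$ the count is $N(X,1)$, so the coefficient of $X^{1/2}$ is
$1/(2\pi)=0.1591\ldots$. The formula stated there gives $0.1659\ldots$.
\end{remark}

\subsection{A uniform lattice point estimate}

In the coordinates $x+iy=e^{-\pi i/8}z$, the formulas~\eqref{eq:polar} become
\[
 a=2\sqrt2\,|xy|,\qquad b=x^2+y^2,\qquad c=\sqrt2\,(x^2-y^2).
\]
Let $\Gamma_t$ be the image of $e^{-\pi i/8}\Z[i]$ under
$(x,y)\mapsto(tx,y/t)$. It has covolume $1$, and its dual is $\Gamma_{1/t}$. Its
nonzero points satisfy $2\sqrt2\,|xy|\ge1$, since $u^2-2uv-v^2$ is anisotropic.
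So an axis-parallel box of area $V$ which contains the origin contains $O(V)$
nonzero points of $\Gamma_t$, uniformly in $t$.

\begin{lemma}\label{lem:uniformvdc}
Let $\rho\ge1$, and let $\mathcal K$ be a region of diameter $O(\rho)$ bounded
by $O(1)$ arcs. Suppose that each arc is a graph $y=f(x)$ or $x=f(y)$ with
$f'\ll\varsigma$ and $|f''|\asymp\varsigma/\rho$, for some $\varsigma\in[0,1]$
depending on the arc. Then, uniformly in $t$ and however boundary points are
counted,
\[
 \#(\Gamma_t\cap\mathcal K)=|\mathcal K|+O(\rho^{\frac23}).
\]
\end{lemma}

\begin{proof}
For an arc $y=f(x)$ and $n\in\Gamma_{1/t}$, let $I(n)$ be the supremum of
$|\int e(n_1x+n_2f(x))\,dx|$ over subarcs. The other arcs are treated
symmetrically. Consider the $n$ with $|n|\asymp N$, where necessarily $N\gg1$.

If $|n_1|$ exceeds a large multiple of $\varsigma|n_2|$, the first derivative
test gives $I(n)\ll1/|n_1|$. Since $|n_1|\gg1/N$, a dyadic decomposition and the
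box bound show that these $n$ contribute $O(N\log(2+N))$. The other $n$ number
$O(\varsigma N^2)$, and for each of them the second derivative test gives
$I(n)\ll(\rho/(\varsigma N))^{1/2}$. Hence
$\sum_{|n|\asymp N}I(n)\ll\rho^{1/2}N^{3/2}$.

Convolve the indicator function of $\mathcal K$ with a smooth bump of mass one
and radius $1/J$, where $1\le J\le\rho$, and apply Poisson summation. By the
divergence theorem, the smoothed count differs from $|\mathcal K|$ by
\[
 \ll\sum_{\text{arcs}}\ \sum_{n\ne0}\frac{I(n)}{|n|}
 \Big(1+\frac{|n|}J\Big)^{-2}\ll(\rho J)^{\frac12}.
\]
The smoothing affects only lattice points within $1/J$ of an arc. For an arc
shorter than $1/J$ there are $O(1)$ of these. For a longer arc, their indicator
function is $\ll J^{-1}$ times the convolution of the measure $dx$ on the arc
with a bump of mass one and radius $3/J$. By Poisson summation again, they
number $O(\rho/J+(\rho J)^{1/2})$. Take $J=\rho^{1/3}$.
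\end{proof}

\subsection{Proof of Theorem~\ref{thm:further}}

Put $L=\sqrt{X/Y}$. Inside the wedge $|y|\le x\tan\frac\pi8$, define
\[
 \Omega_0=\{b\le1\},\quad\Omega_1=\{c\le1\},\quad
 \Omega_2=\{a\le1,\ b\le L\},\quad\Omega_3=\{ab\le1\}.
\]
Part ($i$) counts the visible points of $\Lambda$ in $R_i\Omega_i$, where
$R_1=R_3=X^{1/4}$ and $R_2=Y^{1/4}$. Put $K_1=K_3=1$ and $K_2=\log2L$. Let
$W_i(r)$ count the nonzero Gaussian integers in $r\Omega_i$, with weight
$\frac12$ on the sides of the wedge. We claim that
\begin{equation}\label{eq:Wi}
 W_i(r)=|\Omega_i|r^2+O(K_ir^{\frac23})\qquad(r\ge1).
\end{equation}

For $\Omega_0$ this holds with error $O(r^{2/3})$, by Lemma~\ref{lem:W}
and~\eqref{eq:voronoi}, since $S(r,\frac\pi4)=0$. On the sides of the wedge we
have $a=b=c$, so all four regions have the same straight sides. The region
$r\Omega_0\setminus r\Omega_1$ lies between a circle and a hyperbola, and
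Lemma~\ref{lem:uniformvdc} applies to it with $\rho=r$. For $i=2,3$, cut
$r\Omega_i\setminus r\Omega_0$ along the lines $x=2r,4r,\dots$ into pieces on
which $x\asymp2^jr$, with $j\ge0$. The cuts are arcs with $\varsigma=0$.

When $i=2$, there are $O(K_2)$ pieces. Apply $(x,y)\mapsto(tx,y/t)$ with
$t=2^{-j}$, and take $\rho=r$. The hyperbolas $a=r^2$ are preserved and have
$\varsigma=1$. The circle $b=Lr^2$ meets only pieces with $4^j\asymp L$. It
becomes $x=t\sqrt{Lr^2-t^2y^2}$, which has $\varsigma=t^4$.

When $i=3$, the upper boundary is $2\sqrt2\,xy(x^2+y^2)=r^4$. On it we have
$y\asymp r^4x^{-3}$, $y'\ll y/x$, and
\[
 y''=\frac{12xy(x^2+y^2)(x^2-y^2)^2}{(x^3+3xy^2)^3}\asymp\frac y{x^2}.
\]
For $2^j\le r$, the lemma applies with $t=4^{-j}$ and $\rho=2^{-j}r$, and the
errors sum to $O(r^{2/3})$. The remaining part has $x>r^2$. Its area is $O(1)$,
and it contains no lattice points, since these satisfy $ab\ge b\ge x^2$. This
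proves~\eqref{eq:Wi}.

By~\eqref{eq:polar}, we have
$|\Omega_i|=\frac12\int_0^{\pi/4}g_i(\vartheta)\,d\vartheta\ll K_i$, where
\[
 g_1=\frac1{\sqrt2\cos\vartheta},\qquad
 g_2=\min\Big(L,\frac1{\sqrt2\sin\vartheta}\Big),\qquad
 g_3=(\sqrt2\sin\vartheta)^{-\frac12}.
\]
Each $\Omega_i$ is symmetric in $y$. By~\eqref{eq:reflection}, the weighted
number of points of $\Lambda$ in $r\Omega_i$ is therefore
$W_i(r)-W_i(r/\sqrt2)$. This vanishes for $r<1$, and equals
$\frac12|\Omega_i|r^2+O(K_ir^{2/3})$. Apply M\"obius inversion, using this
estimate for $d\le R_i/V$ and Lemma~\ref{lem:crude} for larger $d$. For
$1\le V\le R_i$, the number of visible points is
\[
 \frac4{\pi^2}|\Omega_i|R_i^2
 +O\Big(K_iR_i\big(V^{-\frac13}+V\eta(R_i/V)\big)\Big).
\]
By~\eqref{eq:eta}, the choices $V=e^{\fc\cL(R_i)}$ and
$V=R_i^{3(1-\Theta)/(7-3\Theta)}$ give the stated errors for large $R_i$, and
$V=1$ suffices for bounded $R_i$. The integrals of $g_1$ and $g_2$ are
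elementary. The substitution $v=2\sin^2\vartheta$ turns the integral of $g_3$
into Euler's integral for $\sqrt2\,{}_2F_1(\frac14,\frac12;\frac54;\frac12)$.
\qed

\begin{thebibliography}{HKLDW20}

\bibitem[Alp26]{Alpoge}
L.~Alp\"oge.
Note announcing a proof of the Riemann hypothesis, 20 November 2026.
\url{https://alpo.ge/remark.pdf}.

\bibitem[BMNR15]{BMNR}
I.~B\'ar\'any, G.~Martin, E.~Naslund, and S.~Robins.
Primitive points in rational polygons. arXiv:1509.02201.

\bibitem[Dre99]{Dress}
F.~Dress. Discr\'epance des suites de Farey.
\emph{J. Th\'eor. Nombres Bordeaux}, 11:345--367, 1999.

\bibitem[GK91]{GK}
S.~W. Graham and G.~Kolesnik.
\emph{Van der Corput's Method of Exponential Sums}.
Cambridge University Press, 1991.

\bibitem[HL22]{HL}
G.~H. Hardy and J.~E. Littlewood.
Some problems of Diophantine approximation: the lattice-points of a
right-angled triangle.
\emph{Proc. London Math. Soc. (2)}, 20:15--36, 1922.

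\bibitem[Hen94]{Hensley}
D.~Hensley.
The number of lattice points within a contour and visible from the origin.
\emph{Pacific J. Math.}, 166:295--304, 1994.

\bibitem[HKLDW20]{HKLDW}
T.~A. Hulse, C.~I. Kuan, D.~Lowry-Duda, and A.~Walker.
Arithmetic progressions of squares and multiple Dirichlet series.
arXiv:2007.14324.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski. \emph{Analytic Number Theory}.
American Mathematical Society, 2004.

\bibitem[Kub03]{Kuba}
G.~Kuba. On the number of lattice points in certain planar segments.
\emph{Math. Slovaca}, 53:173--187, 2003.

\bibitem[MV81]{MV}
H.~L. Montgomery and R.~C. Vaughan. The distribution of squarefree numbers.
In \emph{Recent Progress in Analytic Number Theory}, vol.~1, pages 247--256.
Academic Press, 1981.

\bibitem[Mor85]{Moroz}
B.~Z. Moroz. On the number of primitive lattice points in plane domains.
\emph{Monatsh. Math.}, 99:37--43, 1985.

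\bibitem[Nie73]{Nied}
H.~Niederreiter. The distribution of Farey points.
\emph{Math. Ann.}, 201:341--345, 1973.

\bibitem[Now79]{Nowak79}
W.~G. Nowak.
\"Uber die Anzahl der Gitterpunkte in verallgemeinerten Kreissektoren.
\emph{Monatsh. Math.}, 87:297--307, 1979.

\bibitem[Now05]{Nowak05}
W.~G. Nowak. Primitive lattice points inside an ellipse.
\emph{Czechoslovak Math. J.}, 55:519--530, 2005.

\bibitem[Ope26]{OAI}
OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$.
Preprint, 30 September 2026. \url{https://github.com/openai/math}.

\bibitem[RS06]{RS}
O.~Robert and P.~Sargos. Three-dimensional exponential sums with monomials.
\emph{J. Reine Angew. Math.}, 591:1--20, 2006.

\bibitem[Tit86]{Titch}
E.~C. Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}.
Oxford University Press, second edition, 1986.

\bibitem[Wal63]{Walfisz}
A.~Walfisz. \emph{Weylsche Exponentialsummen in der neueren Zahlentheorie}.
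Deutscher Verlag der Wissenschaften, 1963.

\bibitem[Wu02]{Wu}
J.~Wu. On the primitive circle problem.
\emph{Monatsh. Math.}, 135:69--81, 2002.

\bibitem[Zha03]{Zhai}
W.~Zhai. On primitive lattice points in planar domains.
\emph{Acta Arith.}, 109:1--26, 2003.

\end{thebibliography}

\end{document}
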